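\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\BCS}{\text{\upshape BCS}}
\newcommand{\AF}{\text{\upshape AF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of mean-field universality]{A short proof of mean-field universality and its two-dimensional breakdown in the half-filled Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langmann and Lenells proved that, in Hartree--Fock theory for the half-filled anisotropic 3D Hubbard model, the ratio of the antiferromagnetic gap to the N\'eel temperature follows the universal BCS curve up to an exponentially small correction as the coupling $U$ tends to zero, whereas in the 2D model the correction has order $\sqrt{U}$. We give a short, self-contained proof of these results, with the same correction terms and error bounds. Both cases follow from one elementary estimate, which describes how the solution of the gap equation responds when a constant density of states is perturbed in a weighted $L^1$ norm. The proof needs no a priori bounds on the gap, and it is uniform up to the N\'eel temperature.
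\end{abstract}

\maketitle

\section{Introduction}
The Hubbard model \cite{G1963,H1963,K1963} describes electrons that hop on a lattice and repel each other when they share a site. At half-filling on a square or cubic lattice, its Hartree--Fock approximation has antiferromagnetic order at low temperature \cite{BLS1994}. Langmann and Lenells \cite{LL2024} determined the weak-coupling behavior of this order for the cubic lattice with hopping $1$ within the $xy$-planes and hopping $t_z$ between them. Their main conclusion is that the ratio of the gap to the N\'eel temperature is universal to exponential accuracy if $0<t_z<2$, but not if $t_z=0$. In this paper, we give a simpler proof of this result.

\subsection{Mean-field equation and N\'eel temperature}
Let $t_z\in[0,2)$. The density of states $N_{t_z}(\epsilon)$ is the probability density of
$$-2\cos k_1-2\cos k_2-2t_z\cos k_3$$
when $(k_1,k_2,k_3)$ is uniformly distributed on $[-\pi,\pi]^3$. It is even and vanishes for $|\epsilon|>4+2t_z$. Put
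$$q_y(s):=\frac{\tanh(\frac{\sqrt{s}}{2y})}{\sqrt{s}}\quad (y>0),\qquad q_0(s):=\frac{1}{\sqrt{s}}.$$
Given a coupling $U>0$, the N\'eel temperature $T_N=T_N(U,t_z)$ and the gap $\Delta_{\AF}=\Delta_{\AF}(U,t_z,T)$ at temperature $T\in[0,T_N)$ are the unique positive solutions of
\begin{align}\label{gapeq}
\frac1U=\int_0^\infty N_{t_z}(\epsilon)\,q_{T_N}(\epsilon^2)\,d\epsilon,
\qquad
\frac1U=\int_0^\infty N_{t_z}(\epsilon)\,q_T(\Delta_{\AF}^2+\epsilon^2)\,d\epsilon;
\end{align}
see Section \ref{existencesubsec}. The gap ratio is $\hat m(U,t_z,T):=\Delta_{\AF}/T_N$.

\subsection{Universality}
Subtract the two equations in \eqref{gapeq} and rescale $\epsilon$ by $T_N$. With $y=T/T_N$, this shows that $m=\hat m$ solves
\begin{align}\label{Weq}
\int_0^\infty W(\epsilon)\big(q_y(m^2+\epsilon^2)-q_1(\epsilon^2)\big)\,d\epsilon=0,
\end{align}
where $W(\epsilon)$ is any positive constant multiple of $N_{t_z}(T_N\epsilon)$. The universal function $f_{\BCS}(y)$ of Bardeen--Cooper--Schrieffer (BCS) theory is by definition the positive solution of \eqref{Weq} for $W\equiv1$. Thus
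\begin{align}\label{Phidef}
\Phi_y(\epsilon):=q_y(f_{\BCS}(y)^2+\epsilon^2)-q_1(\epsilon^2)
\quad\text{satisfies}\quad \int_0^\infty\Phi_y(\epsilon)\,d\epsilon=0.
\end{align}

\subsection{Brief description of the proof}
Equation \eqref{Weq} is linear in $W$ and monotone in $m$, and the expression in parentheses decays like $\epsilon^{-3}$. We therefore introduce the norm and the linear functional
\begin{align}\label{normdef}
\|V\|:=\int_0^\infty\frac{|V(\epsilon)|}{(1+\epsilon)^3}\,d\epsilon,
\qquad
\mathcal L_y[V]:=\big(f_{\BCS}(y)-yf_{\BCS}'(y)\big)\int_0^\infty V\Phi_y\,d\epsilon .
\end{align}
One application of Taylor's formula shows that, for every weight $W\geq0$ close to $1$ in this norm,
\begin{align}\label{idea}
m=f_{\BCS}(y)+\mathcal L_y[W-1]+O(\|W-1\|^2).
\end{align}
It then remains to read off $W-1$. In three dimensions its norm is $O(T_N^2\ln(1/T_N))$. In two dimensions it equals $\frac{\sqrt U}{2\pi}\ln\frac{16}{\epsilon}$ up to a term of norm $O(U)$.

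In \cite{LL2024}, the error terms are integrals that contain the unknown $\hat m$. One must first bound $\hat m$ a priori, then obtain a rough approximation, and then insert it into the error terms, separately for $t_z=0$ and $t_z>0$. This takes ten lemmas. They rest on five further lemmas for $T_N$, and on expansions of $N_{t_z}$ obtained from the asymptotics of Pochhammer integrals \cite{LV2019} and analytic continuation. Here we expand around the known value $f_{\BCS}(y)$ and locate the root by a sign change, so that neither a priori bounds nor a second pass are needed. The whole argument consists of two lemmas, one proposition, and an averaging identity for $T_N$. Beyond basic real analysis, it uses only the classical integral \cite[\S4.371]{GR}
\begin{align}\label{kappa}
\kappa:=\int_0^\infty\frac{\ln x}{\cosh^2x}\,dx=\ln\frac\pi4-\gamma,
\end{align}
where $\gamma$ is Euler's constant.

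\subsection{Related other works}
The asymptotic formulas proved below are due to \cite{LL2024}. The subtraction leading to \eqref{Weq} is standard in BCS theory \cite{L2006,LT2023,HL2023}, and it is also the starting point of \cite[Section~6]{LL2024}. The scaling law \eqref{Jscaling} is implicit in \cite[Lemma~6.5]{LL2024}. Identity \eqref{average} is the usual BCS integration by parts, applied to the full density of states instead of its leading term. The expression of $N_0$ as an elliptic integral is classical \cite{E1983}, and the product formula behind it is used in \cite{LL2025} to evaluate the constant $a_0$ below.

Henheik and Lauritsen \cite[Proposition~2.1]{HL2023} proved universality uniformly up to the critical temperature for the original BCS model, in which $W$ is the indicator function of an interval. A bilayer analogue of the leading three-dimensional formula, for $T/T_N$ in compact subsets of $[0,1)$, was recently obtained in \cite{LL2026}. For numerical work on the gap ratio when the density of states has a logarithmic singularity, see \cite{Q1999}.

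\subsection{Organization of the paper}
Section \ref{mainsec} contains the statements. Sections \ref{dossec}, \ref{Neelsec}, and \ref{hatmsec} treat $N_{t_z}$, $T_N$, and $\hat m$ in turn. The all-order expansions of $N_{t_z}$ in \cite[Theorems~2.1--2.3]{LL2024} play no role in the proof. We recover them in Appendix \ref{dosapp}, so that all eight main theorems of \cite{LL2024} are covered.

\subsection{Notation}
The letters $c,C$ stand for positive constants. Neither they nor the constants in $O(\cdot)$ depend on $U$, $y$, or $\epsilon$. In statements about $t_z>0$, they are uniform for $t_z$ in a fixed compact set $K\subset(0,2)$. The product $yf_{\BCS}'(y)$ is read as $0$ at $y=0$. In proofs we abbreviate $\tau:=T_N$ and $f:=f_{\BCS}(y)$.

\section{Main results}\label{mainsec}

\subsection{The N\'eel temperature at weak coupling}
The first two theorems are \cite[Theorems~2.4 and~2.5]{LL2024}. Let
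$$R(\epsilon):=N_0(\epsilon)-\frac{1}{2\pi^2}\ln\frac{16}{\epsilon}\qquad\text{for all }\epsilon>0.$$

\begin{theorem}[2D N\'eel temperature]\label{2DNeelth}
As $U\downarrow0$,
$$T_N(U,0)=\frac{32e^\gamma}{\pi}\,e^{-\sqrt{\frac{4\pi^2}{U}+a_1}}\Big(1+O\big(e^{-\frac{4\pi}{\sqrt U}}\big)\Big),$$
where
$$a_1:=-4\pi^2a_0-\int_0^\infty\frac{(\ln x)^2}{\cosh^2x}\,dx+(\ln4)^2+\kappa^2,\qquad a_0:=\int_0^4\frac{R(\epsilon)}{\epsilon}\,d\epsilon.$$
\end{theorem}
\begin{proof}See Section \ref{2DNeelsubsec}.\end{proof}

\begin{theorem}[3D N\'eel temperature]\label{3DNeelth}
As $U\downarrow0$, uniformly for $t_z\in K$,
$$T_N(U,t_z)=\frac{(8+4t_z)e^\gamma}{\pi}\,e^{-\frac{1}{N_{t_z}(0)}(\frac1U-b_0(t_z))}\Big(1+O\big(e^{-\frac{2}{N_{t_z}(0)U}}\big)\Big),$$
where
$$b_0(t_z):=\int_0^{4+2t_z}\frac{N_{t_z}(\epsilon)-N_{t_z}(0)}{\epsilon}\,d\epsilon.$$
\end{theorem}
\begin{proof}See Section \ref{3DNeelsubsec}.\end{proof}

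\subsection{The gap ratio at weak coupling}
We come to the universality theorems. They are stated in \cite[Theorems~2.6--2.8]{LL2024} for $y$ in compact subsets of $[0,1)$ and without the factor $f_{\BCS}(y)$ in the errors. Since $0<f_{\BCS}(y)\leq f_{\BCS}(0)=\pi e^{-\gamma}$ by Lemma \ref{BCSlemma}, the versions below contain those statements, including the zero-temperature formulas.

\begin{theorem}[2D gap ratio]\label{2Dth}
As $U\downarrow0$, uniformly for $y\in[0,1)$,
$$\hat m(U,0,yT_N)=f_{\BCS}(y)+c_1(y)\sqrt U+O\big(f_{\BCS}(y)\,U\big),$$
where
$$c_1(y):=\big(f_{\BCS}(y)-yf_{\BCS}'(y)\big)\int_0^\infty\frac{\ln(16/\epsilon)}{2\pi}\,\Phi_y(\epsilon)\,d\epsilon.$$
\end{theorem}
\begin{proof}See Section \ref{2Dsubsec}.\end{proof}

\begin{theorem}[3D gap ratio]\label{3Dth}
As $U\downarrow0$, uniformly for $t_z\in K$ and $y\in[0,1)$,
\begin{align*}
\hat m(U,t_z,yT_N)&=f_{\BCS}(y)+O\Big(f_{\BCS}(y)\,U^{-1}e^{-\frac{2}{N_{t_z}(0)U}}\Big),\\
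\hat m(U,t_z,yT_N)&=f_{\BCS}(y)+g(U,t_z,y)+O\Big(f_{\BCS}(y)\,U^{-2}e^{-\frac{4}{N_{t_z}(0)U}}\Big),
\end{align*}
where
$$g(U,t_z,y):=\big(f_{\BCS}(y)-yf_{\BCS}'(y)\big)\int_0^\infty\frac{N_{t_z}(T_N\epsilon)-N_{t_z}(0)}{N_{t_z}(0)}\,\Phi_y(\epsilon)\,d\epsilon.$$
\end{theorem}
\begin{proof}See Section \ref{3Dsubsec}.\end{proof}

\section{Asymptotics for the density of states}\label{dossec}

\subsection{Behavior near $\epsilon=0$}
The next lemma is all that we need to know about the lattice.

\begin{lemma}\label{doslemma}
We have $N_{t_z}(\epsilon)\geq\frac{1}{4\pi}$ for $|\epsilon|<4-2t_z$. Moreover, for all $\epsilon>0$,
\begin{align}\label{dos2}
|R(\epsilon)|&\leq C\min(1,\epsilon^2)(1+|\ln\epsilon|),\\ \label{dos3}
|N_{t_z}(\epsilon)-N_{t_z}(0)|&\leq C\min(1,\epsilon^2)\qquad\text{if }t_z\in K.
\end{align}
\end{lemma}
\begin{proof}
The substitution $(k_1,k_2)=(\theta_1+\theta_2,\theta_1-\theta_2)$ preserves the uniform distribution on the torus and turns $2\cos k_1+2\cos k_2$ into $4\cos\theta_1\cos\theta_2$. The variables $|\cos\theta_j|$ are independent, with density $\frac2\pi(1-x^2)^{-1/2}$ on $(0,1)$. The formula for the density of a product therefore gives $N_0(\epsilon)=I(|\epsilon|/4)/(2\pi^2)$ for $0<|\epsilon|<4$, where
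\begin{align}\label{Idef}
I(\xi):=\int_\xi^1\frac{dx}{\sqrt{(1-x^2)(x^2-\xi^2)}}=\int_0^\infty\frac{dv}{\sqrt{(1+v^2)(\xi^2+v^2)}}
\end{align}
and we have substituted $x^2=(\xi^2+v^2)/(1+v^2)$. The last integral is smooth and decreasing in $\xi>0$, and equals $\pi/2$ at $\xi=1$. Hence $N_0\geq\frac1{4\pi}$ on $(-4,4)$. By the symmetry $v\mapsto\xi/v$,
$$I(\xi)=2\int_0^{\sqrt\xi}\frac{1-\frac{v^2}{2}+O(v^4)}{\sqrt{\xi^2+v^2}}\,dv
=\Big(2+\frac{\xi^2}{2}\Big)\arsinh\frac{1}{\sqrt\xi}-\frac{\xi\sqrt{1+\xi}}{2}+O(\xi^2).$$
Since $2\arsinh(\xi^{-1/2})=\ln(4/\xi)+\xi/2+O(\xi^2)$, we obtain \eqref{dos2} for $\epsilon\leq4$. For $\epsilon>4$ it holds because $N_0(\epsilon)=0$.

Now let $t_z>0$. Then $N_{t_z}=N_0*\rho$, where $\rho(v)=\frac1\pi(4t_z^2-v^2)^{-1/2}$, $|v|<2t_z$, is the density of $2t_z\cos k_3$. This gives the lower bound. As $N_0\in L^3$ and $\rho\in L^{3/2}$, H\"older's inequality shows that $N_{t_z}$ is continuous and bounded, uniformly for $t_z\in K$. Choose $\delta>0$ with $4\delta\leq2t_z\leq4-4\delta$ on $K$, and a smooth function $\chi$ that is supported in $[-\delta,\delta]$ and equals $1$ near $0$. Write
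$$N_{t_z}(\epsilon)=\int(\chi N_0)(v)\,\rho(\epsilon-v)\,dv+\int\rho(v)\,\big((1-\chi)N_0\big)(\epsilon-v)\,dv.$$
For $|\epsilon|\leq\delta$, the $\epsilon$-dependent factor in each integral is evaluated at distance at least $2\delta$ from its singularities, which are $\pm2t_z$ and $\pm4$, respectively. Hence $N_{t_z}$ is smooth on $[-\delta,\delta]$, with $|N_{t_z}''|\leq C$. By evenness $N_{t_z}'(0)=0$, and \eqref{dos3} follows.
\end{proof}

\subsection{Existence of solutions}\label{existencesubsec}
The integral $\int_0^\infty N_{t_z}(\epsilon)q_T(\epsilon^2)\,d\epsilon$ is continuous and strictly decreasing in $T>0$. It tends to $+\infty$ as $T\downarrow0$ by the lower bound in Lemma \ref{doslemma}, and it is at most $1/(4T)$ because $q_T\leq1/(2T)$. So $T_N$ exists, is unique, and satisfies
\begin{align}\label{TNsmall}
T_N\leq U/4.
\end{align}
For $T<T_N$, the second integral in \eqref{gapeq} decreases continuously and strictly from a limit larger than $1/U$ to $0$ as $\Delta_{\AF}$ runs through $(0,\infty)$. So $\Delta_{\AF}$ also exists and is unique.

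\section{Asymptotics for the N\'eel temperature}\label{Neelsec}
Insert $\tanh a=\int_0^a\cosh^{-2}x\,dx$ into the first equation in \eqref{gapeq} and exchange the order of integration. This expresses $1/U$ as an average with respect to a probability measure:
\begin{align}\label{average}
\frac1U=\int_0^\infty M(2\tau x)\,\frac{dx}{\cosh^2x},\qquad\text{where}\quad M(r):=\int_r^\infty\frac{N_{t_z}(\epsilon)}{\epsilon}\,d\epsilon.
\end{align}

\subsection{Proof of Theorem \ref{2DNeelth}}\label{2DNeelsubsec}
For all $r>0$,
$$M(r)=\frac{(\ln\frac{16}{r})^2-(\ln4)^2}{4\pi^2}+a_0-\int_0^r\frac{R(\epsilon)}{\epsilon}\,d\epsilon,$$
because the two sides have the same derivative and vanish at $r=4$. The last integral is $O(r^2(1+|\ln r|))$ by \eqref{dos2}. Put $\ell:=\ln\frac8\tau-\kappa=\ln\frac{32e^\gamma}{\pi\tau}$, which is large by \eqref{TNsmall}. At $r=2\tau x$ we have $\ln\frac{16}{r}=\ell-(\ln x-\kappa)$, and $\ln x-\kappa$ has average zero. So \eqref{average} becomes
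$$\frac{4\pi^2}{U}=\ell^2-a_1+O(\tau^2\ell),\qquad\text{whence}\qquad \ell=\sqrt{\frac{4\pi^2}{U}+a_1}+O(\tau^2).$$
In particular $\tau=O(e^{-2\pi/\sqrt U})$, and exponentiating gives the theorem. \qed

\subsection{Proof of Theorem \ref{3DNeelth}}\label{3DNeelsubsec}
In the same way, for all $r>0$,
$$M(r)=N_{t_z}(0)\ln\frac{4+2t_z}{r}+b_0(t_z)-\int_0^r\frac{N_{t_z}(\epsilon)-N_{t_z}(0)}{\epsilon}\,d\epsilon.$$
By \eqref{dos3}, $b_0$ is bounded on $K$ and the last integral is $O(r^2)$. So \eqref{average} becomes
$$\frac1U=N_{t_z}(0)\ln\frac{(8+4t_z)e^\gamma}{\pi\tau}+b_0(t_z)+O(\tau^2).$$
As $N_{t_z}(0)\geq\frac1{4\pi}$ and $\tau\leq U/4$, this implies $\tau=O(e^{-1/(N_{t_z}(0)U)})$. Solving for the logarithm and exponentiating gives the theorem. \qed

\section{Asymptotics for $\hat m$}\label{hatmsec}

\subsection{The constant weight}
The function $q_1$ is smooth on $[0,\infty)$, and
$$-q_1'(s)=\frac{\sinh\sqrt s-\sqrt s}{4s^{3/2}\cosh^2(\sqrt s/2)}>0,\qquad -\partial_yq_y(s)=\frac{1}{2y^2\cosh^2(\frac{\sqrt s}{2y})}>0,$$
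with $-q_1'(0)=1/24$. As $s\to\infty$, the difference $q_1(s)-s^{-1/2}$ and its derivatives are $O(e^{-\sqrt s})$. Consequently the bounds
\begin{equation}\label{qbounds}
\begin{gathered}
c(s+y^2)^{-3/2}\leq-q_y'(s)\leq C(s+y^2)^{-3/2},\\
|q_y''(s)|\leq C(s+y^2)^{-5/2},\qquad |\partial_yq_y(s)|\leq Cy(s+y^2)^{-3/2}
\end{gathered}
\end{equation}
hold for $y=1$ and all $s>0$. They extend to every $y>0$ by the scaling $q_y(s)=y^{-1}q_1(s/y^2)$, and they are clear for $y=0$.

\begin{lemma}\label{BCSlemma}
For $y\in[0,1)$, the number $f=f_{\BCS}(y)$ is well defined and $0<f\leq f_{\BCS}(0)=\pi e^{-\gamma}$. If $D:=-\int_0^\infty q_y'(f^2+\epsilon^2)\,d\epsilon$, then
$$f-yf_{\BCS}'(y)=\frac{1}{2fD},\qquad D\geq c,\qquad f^2+y^2\geq c,\qquad|\Phi_y(\epsilon)|\leq\frac{Cf^2}{(1+\epsilon)^3}.$$
\end{lemma}
\begin{proof}
For $x,y\geq0$, not both zero, let $J(x,y):=\int_0^\infty(q_y(x^2+\epsilon^2)-q_1(\epsilon^2))\,d\epsilon$. By \eqref{qbounds}, $J$ is continuous, strictly decreasing in each variable, and $C^1$ for $x,y>0$. In the integral $\int_0^Aq_y(x^2+\epsilon^2)\,d\epsilon$, replacing $(x,y)$ by $(\lambda x,\lambda y)$ amounts to replacing $A$ by $A/\lambda$. The integrand is asymptotic to $1/\epsilon$, so
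\begin{align}\label{Jscaling}
J(\lambda x,\lambda y)=J(x,y)-\ln\lambda\qquad(\lambda>0).
\end{align}
In particular, $J(0,y)=\ln(1/y)$. Also, as $A\to\infty$,
$$\int_0^Aq_0(x^2+\epsilon^2)\,d\epsilon=\ln\frac{2A}{x}+o(1),\qquad\int_0^Aq_1(\epsilon^2)\,d\epsilon=\ln\frac A2-\kappa+o(1),$$
the latter by an integration by parts. Thus $J(x,0)=\ln(\pi e^{-\gamma}/x)$. It follows that $J(\cdot,y)$ has a unique zero $f>0$ for each $y\in[0,1)$, and that this zero decreases with $y$ from the value $\pi e^{-\gamma}$. As $f$ is bounded, \eqref{qbounds} gives $D\geq c$.

Differentiating \eqref{Jscaling} at $\lambda=1$ gives $xJ_x+yJ_y=-1$. At $x=f$ we have $J_x=-2fD$ and, by the implicit function theorem, $f_{\BCS}'=-J_y/J_x$. Hence $f-yf_{\BCS}'(y)=1/(2fD)$. For $y=0$ this identity holds because $D=1/(2f^2)$.

Next we claim that $1-y\leq Cf^2$. For $y\geq1/2$, this follows from
$$1-y\leq\ln\frac1y=J(0,y)-J(f,y)\leq Cf^2\int_0^\infty\frac{d\epsilon}{(\epsilon^2+y^2)^{3/2}},$$
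and for $y\leq1/2$ it follows from $f\geq f_{\BCS}(1/2)$. The claim implies $f^2+y^2\geq c$. Finally, \eqref{qbounds} and the claim give
\begin{align*}
|\Phi_y(\epsilon)|&\leq|q_y(f^2+\epsilon^2)-q_1(f^2+\epsilon^2)|+|q_1(f^2+\epsilon^2)-q_1(\epsilon^2)|\\
&\leq C\,\frac{(1-y)+f^2}{(1+\epsilon)^3}\leq\frac{Cf^2}{(1+\epsilon)^3}.\qedhere
\end{align*}
\end{proof}

\subsection{Perturbation of the weight}
Recall the definitions in \eqref{normdef}. By Lemma \ref{BCSlemma},
\begin{align}\label{Lbound}
|\mathcal L_y[V]|\leq Cf\|V\|.
\end{align}
The following proposition is the precise form of \eqref{idea}.

\begin{proposition}\label{mainprop}
There are absolute constants $\eta_0,C>0$ with the following property. Let $y\in[0,1)$, let $W\geq0$ satisfy $\eta:=\|W-1\|\leq\eta_0$, and let $m>0$ solve \eqref{Weq}. Then
$$|m-f|\leq Cf\eta\qquad\text{and}\qquad\big|m-f-\mathcal L_y[W-1]\big|\leq Cf\eta^2.$$
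\end{proposition}
\begin{proof}
Take $\eta_0<\|1\|=1/2$, so that $0<\|W\|<1$. The function
$$G(h):=\int_0^\infty W(\epsilon)\big(q_y(f^2+h+\epsilon^2)-q_1(\epsilon^2)\big)\,d\epsilon,\qquad h>-f^2,$$
is strictly decreasing and vanishes at $h_*:=m^2-f^2$. For $|h|\leq f^2/2$, Taylor's formula, \eqref{qbounds}, and $f^2+y^2\geq c$ give
$$q_y(f^2+h+\epsilon^2)-q_1(\epsilon^2)=\Phi_y(\epsilon)+h\,q_y'(f^2+\epsilon^2)+O\big(h^2(1+\epsilon)^{-3}\big),$$
where $q_y'(f^2+\epsilon^2)=O((1+\epsilon)^{-3})$. Integrate this against $W=1+(W-1)$ and use \eqref{Phidef}. The result is
\begin{align}\label{Glinear}
|G(h)-\beta+Dh|\leq C_1|h|(\eta+|h|),\qquad\text{where}\quad\beta:=\int_0^\infty(W-1)\Phi_y\,d\epsilon
\end{align}
and $C_1$ is an absolute constant. By Lemma \ref{BCSlemma}, $h_0:=2|\beta|/D\leq Cf^2\eta$. If $\eta_0$ is small enough, then $h_0\leq f^2/2$ and $C_1(\eta+h_0)\leq D/2$. The error in \eqref{Glinear} at $h=\pm h_0$ is then at most $|\beta|$, and so
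$$G(h_0)\leq0\leq G(-h_0).$$
By monotonicity, $|h_*|\leq h_0\leq Cf^2\eta$. Setting $h=h_*$ in \eqref{Glinear} now yields $h_*=\beta/D+O(f^2\eta^2)$. Therefore
$$m=\sqrt{f^2+h_*}=f+\frac{h_*}{2f}+O\Big(\frac{h_*^2}{f^3}\Big)=f+\frac{\beta}{2fD}+O(f\eta^2).$$
Since $\beta/(2fD)=\mathcal L_y[W-1]$, this is the second estimate. The first follows from it and \eqref{Lbound}.
\end{proof}

\subsection{Proof of Theorem \ref{2Dth}}\label{2Dsubsec}
Let $L:=\ln(1/\tau)$ and take
$$W(\epsilon):=\frac{2\pi^2}{L}N_0(\tau\epsilon)=1+\frac1L\ln\frac{16}{\epsilon}+\frac{2\pi^2}{L}R(\tau\epsilon).$$
Theorem \ref{2DNeelth} gives $1/L=\sqrt U/(2\pi)+O(U)$. By \eqref{dos2} and \eqref{TNsmall}, $|R(\tau\epsilon)|\leq C\tau\epsilon\leq CU\epsilon$. Hence
$$\Big\|W-1-\frac{\sqrt U}{2\pi}\ln\frac{16}{\epsilon}\Big\|=O(U).$$
So $\|W-1\|=O(\sqrt U)$ and, by \eqref{Lbound}, $\mathcal L_y[W-1]=c_1(y)\sqrt U+O(fU)$. The theorem follows from Proposition \ref{mainprop}. \qed

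\subsection{Proof of Theorem \ref{3Dth}}\label{3Dsubsec}
Take $W(\epsilon):=N_{t_z}(\tau\epsilon)/N_{t_z}(0)$, so that $\mathcal L_y[W-1]=g(U,t_z,y)$. By Lemma \ref{doslemma} and Theorem \ref{3DNeelth},
$$\|W-1\|\leq C\int_0^\infty\frac{\min(1,\tau^2\epsilon^2)}{(1+\epsilon)^3}\,d\epsilon\leq C\tau^2\ln\frac1\tau\leq CU^{-1}e^{-\frac{2}{N_{t_z}(0)U}}.$$
The two assertions of the theorem are now the two estimates of Proposition \ref{mainprop}. \qed

\begin{remark}
In \cite{LL2024}, the nonvanishing of the two-dimensional correction is seen numerically, for instance from $c_1(0)\approx0.04576$. Here is a proof that $c_1(y)>0$ for every $y\in[0,1)$. The function
$$\varphi(s):=\frac{s}{\sinh^2(\sqrt s/2)}=4\prod_{n=1}^\infty\Big(1+\frac{s}{4\pi^2n^2}\Big)^{-2}$$
is strictly decreasing and strictly log-convex, hence strictly convex. Therefore
$$q_y(f^2+s)^{-2}-q_1(s)^{-2}=f^2+y^2\varphi\Big(\frac{f^2+s}{y^2}\Big)-\varphi(s)$$
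has positive derivative in $s$; for $y=0$ the middle term is absent. Since $\Phi_y$ has integral zero, it must be positive on some interval $(0,\epsilon_*)$ and negative on $(\epsilon_*,\infty)$. Thus $c_1(y)=\frac{1}{4\pi fD}\int_0^\infty\ln(\epsilon_*/\epsilon)\,\Phi_y(\epsilon)\,d\epsilon>0$.
\end{remark}

\appendix
\section{All-order expansions of the density of states}\label{dosapp}
This appendix is not used above. It derives \cite[Theorems~2.1--2.3]{LL2024} from the classical series for the elliptic integral \eqref{Idef}; see \cite[\S19.12]{DLMF}. We include the standard proof of that series. Let
$$p(s):=\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)}=\frac1\pi\int_0^\pi|\cos\theta|^{2s}d\theta,\qquad H_n:=\sum_{j=1}^{2n}\frac{(-1)^{j+1}}{j},\qquad\psi:=\frac{\Gamma'}{\Gamma}.$$
Then $p'(n)/p(n)=\psi(n+\frac12)-\psi(n+1)=2H_n-\ln4$ for $n=0,1,2,\dots$.

\begin{theorem}[Series for the density of states]\label{dosth}
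\
\begin{enumerate}[$(a)$]
\item For $0<\epsilon<4$ and $0<t_z<2$,
\begin{align}\label{N0series}
N_0(\epsilon)&=\frac{1}{2\pi^2}\sum_{n=0}^\infty p(n)^2\Big(\frac\epsilon4\Big)^{2n}\Big(\ln\frac{16}{\epsilon}-2H_n\Big),\\ \label{Ntzseries}
N_{t_z}(0)&=\frac{1}{2\pi^2}\sum_{n=0}^\infty p(n)^3\Big(\frac{t_z}{2}\Big)^{2n}\Big(\ln\frac{16}{t_z}-3H_n\Big).
\end{align}
\item If $a:=\epsilon/(4-\epsilon)\in(0,\frac12)$, then $N_0(\epsilon)=-\frac{1}{\pi^2(4-\epsilon)}\sum_{k,l\geq0}A_{k,l}$, where
\begin{align*}
A_{k,l}:=\frac{(-a)^ka^l\,\Gamma(k+\frac12)(k+l)!}{k!^2\,l!^2\,\Gamma(\frac12-l)}\Big\{&2\ln a+\psi(k+\tfrac12)+\psi(\tfrac12-l)\\
&+2\big(\psi(k+l+1)-\psi(k+1)-\psi(l+1)\big)\Big\}.
\end{align*}
\item For $0<t_z<2$, the Taylor series of $N_{t_z}$ at $0$ converges to $N_{t_z}(\epsilon)$ for $|\epsilon|<r_0:=\min(2t_z,4-2t_z)$. Its odd terms vanish, and
$$N_{t_z}^{(2j)}(0)=\re\int_\sigma\frac{\tilde N_0^{(2j)}(t_zu)}{\sqrt{4-u^2}}\,\frac{du}{\pi}.$$
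Here $\sigma$ is the upper semicircle from $-2$ to $2$, and $\tilde N_0$ is the analytic continuation of $N_0$ from $(0,4)$ into the upper half-plane.
\end{enumerate}
\end{theorem}

Each series in $(a)$ and $(b)$ is a convergent power series plus a logarithm times another one. It is therefore an asymptotic expansion that may be differentiated termwise. The terms with $n\leq5$ in $(a)$ are the ones written out in \cite{LL2024}.

\begin{proof}
$(a)$ Put $w_s(z):=\sum_{n\geq0}p(n+s)^2z^{n+s}$ for $0<z<1$, and let $\dot w:=\partial_sw_s|_{s=0}$. The operator $P:=z(1-z)\partial_z^2+(1-2z)\partial_z-\frac14$ sends $z^\alpha$ to $\alpha^2z^{\alpha-1}-(\alpha+\frac12)^2z^\alpha$. Thus $Pw_s=s^2p(s)^2z^{s-1}$, and $w_0,\dot w$ span the kernel of $P$. Setting $v=\cot\theta$ in \eqref{Idef} and expanding binomially gives $I(\sqrt z)=\frac\pi2w_0(1-z)$. This function lies in the kernel, because $P$ is invariant under $z\mapsto1-z$. Since $I(\sqrt z)=\ln(4/\sqrt z)+o(1)$ as $z\downarrow0$, it equals $-\dot w(z)/2$. Hence
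\begin{align}\label{N0w}
N_0(\epsilon)=-\frac{1}{4\pi^2}\,\dot w\Big(\frac{\epsilon^2}{16}\Big),
\end{align}
which is \eqref{N0series}. We obtain $N_{t_z}(0)$ by setting $\epsilon=2t_z\cos\theta$ in \eqref{N0w} and averaging over $\theta$. This multiplies the $n$th term of $w_s(t_z^2/4)$ by $p(n+s)$, and \eqref{Ntzseries} follows.

$(b)$ By \eqref{N0w}, $-\pi^2(4-\epsilon)N_0(\epsilon)$ is the derivative at $s=0$ of
$$\sum_{n\geq0}\bigg(\frac{p(n+s)\,a^{n+s}}{(1+a)^{n+s+1/2}}\bigg)^2=\frac{a^{2s}}{\pi}\sum_{k,l\geq0}(-a)^{k+l}\,\Gamma(k+s+\tfrac12)\Gamma(l+s+\tfrac12)\,S_{k,l}(s),$$
where
$$S_{k,l}(s):=\sum_{n=0}^{\min(k,l)}\frac{1}{\Gamma(n+s+1)^2(k-n)!\,(l-n)!}.$$
Here we have expanded both factors of the square binomially. For $a<1/2$, the resulting triple series converges absolutely and uniformly for complex $s$ near $0$. As $\Gamma(n+s+1)^2=n!\,\Gamma(n+2s+1)+O(s^2)$, Vandermonde's identity gives, for fixed $k$ and $l$,
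$$S_{k,l}(s)=\frac{\Gamma(k+l+2s+1)}{k!\,l!\,\Gamma(k+2s+1)\Gamma(l+2s+1)}+O(s^2).$$
Using $\Gamma(\frac12+l)\Gamma(\frac12-l)=(-1)^l\pi$ and $\psi(\frac12+l)=\psi(\frac12-l)$, we find that the derivative of the $(k,l)$ term at $s=0$ is $A_{k,l}$.

$(c)$ The series \eqref{N0series} defines $\tilde N_0$ on the disk $|\epsilon|<4$ slit along the nonpositive imaginary axis. On $(-4,0)$ we have $\re\tilde N_0=N_0$, because the logarithm changes only by $-i\pi$. For real $\epsilon$ with $|\epsilon|<r_0$, the formula $N_{t_z}=N_0*\rho$ and Cauchy's theorem give
$$N_{t_z}(\epsilon)=\int_{-2}^2\frac{N_0(t_zu+\epsilon)}{\sqrt{4-u^2}}\,\frac{du}{\pi}=\re\int_\sigma\frac{\tilde N_0(t_zu+\epsilon)}{\sqrt{4-u^2}}\,\frac{du}{\pi};$$
the logarithmic and inverse square root singularities on $[-2,2]$ do not obstruct the deformation. For $u\in\sigma$ and complex $\epsilon$ with $|\epsilon|<r_0$, the point $t_zu+\epsilon$ stays in the slit disk. The last integral is therefore holomorphic for $|\epsilon|<r_0$. Expanding it at $\epsilon=0$ and recalling that $N_{t_z}$ is even proves $(c)$.
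\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS1994}
V. Bach, E. H. Lieb, and J. P. Solovej, Generalized Hartree--Fock theory and the Hubbard model, {\it J. Stat. Phys.} {\bf 76} (1994), 3--89.

\bibitem{E1983}
E. N. Economou, {\it Green's Functions in Quantum Physics}, Springer, Berlin, 1983.

\bibitem{GR}
I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{G1963}
M. C. Gutzwiller, Effect of correlation on the ferromagnetism of transition metals, {\it Phys. Rev. Lett.} {\bf 10} (1963), 159--162.

\bibitem{HL2023}
J. Henheik and A. B. Lauritsen, Universal behavior of the BCS energy gap, arXiv:2312.11310.

\bibitem{H1963}
J. Hubbard, Electron correlations in narrow energy bands, {\it Proc. Roy. Soc. London Ser. A} {\bf 276} (1963), 238--257.

\bibitem{K1963}
J. Kanamori, Electron correlation and ferromagnetism of transition metals, {\it Prog. Theor. Phys.} {\bf 30} (1963), 275--289.

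\bibitem{LL2024}
E. Langmann and J. Lenells, Universality of mean-field antiferromagnetic order in an anisotropic 3D Hubbard model at half-filling, arXiv:2403.14768.

\bibitem{LL2025}
E. Langmann and J. Lenells, On the mean-field antiferromagnetic gap for the half-filled 2D Hubbard model at zero temperature, arXiv:2501.18141.

\bibitem{LL2026}
E. Langmann and J. Lenells, Hartree--Fock analysis of the bilayer Hubbard model, arXiv:2611.28597.

\bibitem{LT2023}
E. Langmann and C. Triola, Universal and nonuniversal features of Bardeen--Cooper--Schrieffer theory with finite-range interactions, {\it Phys. Rev. B} {\bf 108} (2023), arXiv:2306.01057.

\bibitem{L2006}
A. J. Leggett, {\it Quantum Liquids}, Oxford University Press, 2006.

\bibitem{LV2019}
J. Lenells and F. Viklund, Asymptotic analysis of Dotsenko--Fateev integrals, {\it Ann. Henri Poincar\'e} {\bf 20} (2019), 3799--3848.

\bibitem{DLMF}
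{\it NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{Q1999}
D. Quesada, A. Rubio-Ponce, R. Baquero, R. Pe\~na, and C. Trallero-Giner, Analysis of the approximations used in the van Hove-BCS theory, arXiv:cond-mat/9905081.

\end{thebibliography}

\end{document}
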